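\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{{\rm d}}
\newcommand{\Op}{\operatorname{Op}}

\begin{document}

\title{Neutrino spin oscillations determine the scalar field of screening models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much the helicity flip of neutrinos reveals about the scalar field of screening models of dark energy. That field has been reported to drop out of the flip probability computed from the Mathisson-Papapetrou-Dixon equations. We prove that, on the contrary, the probability determines it. The spacetime may be any stationary, asymptotically Schwarzschild one, and the scalar field need be neither weak nor symmetric. The flip probabilities at one energy fix the conformal factor throughout any exterior region that obeys a convexity condition and a nondegeneracy condition. Both conditions always hold far from the source. It follows that every nonconstant exterior chameleon or symmetron field changes the probability, whatever the shape and rotation of the source. Around a Schwarzschild black hole, the probability takes its general relativistic value if and only if the conformal factor is constant outside the unstable circular orbit of the given energy. For spherical profiles we also give an inversion formula, and we show that the nondegeneracy condition cannot simply be dropped.
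\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Neutrinos cross astrophysical environments almost without being absorbed, and they are produced and detected with a definite helicity. A field that turns their spin relative to their momentum therefore leaves a trace in the detected flux. Gravity is such a field \cite{Papini,Dolan,Dvornikov}. The helicity rotation it causes is known for weak inhomogeneities \cite{Baym}, and it has been computed for planar motion in many exact spacetimes \cite{Saadati}.

In screening models of dark energy, such as the chameleon \cite{Chameleon} and the symmetron \cite{Symmetron}, matter moves in the metric $\tilde g_{\mu\nu}=A^2(\phi)g_{\mu\nu}$. The literature does not agree on what the scalar field $\phi$ does to neutrino helicity. Mastrototaro and Lambiase \cite{ML} found a suppression of the flip probability for constant values of $A$. Hammad, Fleury and Sadeghi \cite{HFS} allowed $A$ to vary radially around a Schwarzschild mass and concluded that it cancels from the probability. A later semiclassical analysis placed the leading effect at order $\hbar$ \cite{HSSL}. Yet Brax, Davis and Elder \cite{Brax}, in a study of muons, showed that the scalar force produces a Thomas precession already at the classical level.

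Two questions motivate this work. The first is whether any nonconstant field can leave the flip probability unchanged. An example cannot settle this, because a strong and asymmetric field alters both the path and the precession along it. The second is whether two different fields can give the same probability. This is an inverse problem with little data. Each incoming neutrino supplies one number, which records neither the direction in which the spin has turned nor where the particle went.

The closest results known to us use more data. Stefanov, Uhlmann and Vasy \cite{SUV} recover a conformal factor from the exit points and directions of geodesics, and Zhou \cite{Zhou} treats more general curves. Polarimetric tomography recovers a field from the full rotation matrix of the spin along known paths \cite{Desai,PSUZ}.

We answer both questions with a uniqueness theorem that uses only the flip probability at one energy. It assumes no spatial symmetry and allows the Yukawa tails of screened fields. Our proof borrows an integral identity from Stefanov and Uhlmann \cite{SU}, and the use of exponential weights and nearly tangent paths from Uhlmann and Vasy \cite{UV,Vasy}. Their inversion relies on ellipticity, which fails for our data. We replace it by an energy estimate, and we use a maximum argument to handle the tails.

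In Sec.\,\ref{sec:Prec} we derive the spin precession and locate the step at which the scalar field was lost in Ref.\,\cite{HFS}. In Sec.\,\ref{sec:Prob} we obtain an exact formula for the difference between two flip probabilities. Section\,\ref{sec:Unique} contains the theorem and its proof, and Sec.\,\ref{sec:Sph} applies it to spherical sources. We conclude in Sec.\,\ref{sec:Concl}. Two technical estimates are proved in the appendices.

\section{Spin precession due to gravity and to the scalar field}\label{sec:Prec}

We work in the framework of Ref.\,\cite{HFS}.\footnote{We use $c=G=\hbar=1$ and the signature $(-,+,+,+)$. The letters $c$ and $C$ denote positive constants that may change from line to line.} The metric $g$ is prescribed, the neutrino has one mass $m$, and its other interactions are neglected. At leading order in spin, the Mathisson-Papapetrou-Dixon (MPD) equations say that the four-velocity $\tilde u$ and the spin $\tilde S$ are parallel transported in $\tilde g$. This is also the semiclassical limit of the Dirac equation \cite{Rudiger,Audretsch}.

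Set $\sigma=\ln A$, $u=A\tilde u$ and $S=A\tilde S$, normalized so that $u\cdot u=-1$ and $S\cdot S=1$ in $g$. The two connections are related by
\begin{equation}
\tilde\nabla_XY=\nabla_XY+(X\cdot\nabla\sigma)Y+(Y\cdot\nabla\sigma)X-(X\cdot Y)\nabla\sigma .
\end{equation}
With $\tau$ the proper time of $g$, this gives
\begin{equation}\label{Motion}
\frac{{\rm D}u}{\dd\tau}=-\nabla\sigma-(u\cdot\nabla\sigma)u,\qquad
\frac{{\rm D}S}{\dd\tau}=-(S\cdot\nabla\sigma)u .
\end{equation}
We call a \emph{kick} $k$ the infinitesimal boost
\begin{equation}\label{Kick}
\delta u=k+(k\cdot u)u,\qquad \delta S=(k\cdot S)u .
\end{equation}
The scalar field thus acts by the kick $-\nabla\sigma\,\dd\tau$. When $g$ and $A$ are stationary, the conserved energy is $E=-mAu_t$.

A kick involves no rotation in the rest frame, in agreement with Ref.\,\cite{HFS}. However, that reference goes on to take $u$ to be a geodesic of $g$. By Eq.\,(\ref{Motion}), this is consistent only if $\nabla\sigma$ has no component orthogonal to $u$. The scalar field bends the path, and the bending changes the helicity.

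To see this explicitly, take a static metric $N^2(-\dd t^2+\dd s^2)$, where $\dd s^2$ is the optical metric. Since only $\tilde g$ matters, we may use $-\dd t^2+\dd s^2$ with the conformal factor $NA$. Define
\begin{equation}\label{Defs}
\mu=mNA,\quad p=\sqrt{E^2-\mu^2},\quad w=\operatorname{artanh}(\mu/E).
\end{equation}
Let $\mathbf n$ be the direction of motion and $\bm\zeta=h\mathbf n+\bm\zeta_\perp$ the rest-frame spin, so that $h$ is the helicity. Then $u=(E,p\mathbf n)/\mu$ and $S=h(p,E\mathbf n)/\mu+(0,\bm\zeta_\perp)$. The first of Eqs.\,(\ref{Motion}) gives ${\rm D}\mathbf n/\dd s=-\mu\nabla_\perp\mu/p^2$.

Let $\mathbf e$ be a unit vector normal to $\mathbf n$ and carried without twist, ${\rm D}\mathbf e=-(\mathbf e\cdot{\rm D}\mathbf n)\mathbf n$. Because ${\rm D}S$ is parallel to $u$, we have
\begin{equation}
\dd h=\frac E\mu\,\bm\zeta_\perp\cdot{\rm D}\mathbf n,\qquad
\dd(\bm\zeta\cdot\mathbf e)=-\frac E\mu\,h\,\mathbf e\cdot{\rm D}\mathbf n .
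\end{equation}
Relative to the frame that follows the path, the spin therefore precesses, per unit optical length, with the angular velocity
\begin{equation}\label{Omega}
\bm\Omega=-\frac E\mu\,\mathbf n\times\frac{{\rm D}\mathbf n}{\dd s}=\mathbf n\times\nabla w .
\end{equation}

The probability of finding the neutrino right-handed is $(1+h)/2=|\mathbf d|^2/4$, where $\mathbf d=\bm\zeta+\mathbf n$. Take $N=1+U$, and let $v$ and $\gamma=E/m$ be the asymptotic speed and Lorentz factor. To first order in $U$ and $\sigma$, an initially left-handed neutrino acquires
\begin{equation}\label{Weak}
\mathbf d=-\frac1{\gamma v^2}\int\nabla_\perp(U+\sigma)\,\dd s .
\end{equation}
For $U=-M/r$ and $\sigma=0$, we recover the angle $2M/(b\gamma v^2)$ of Ref.\,\cite{Baym} at impact parameter $b$. The scalar field enters at the same order in $1/\gamma$ as gravity. From now on we make no weak-field approximation.

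\section{Helicity flip probability}\label{sec:Prob}

Let $g$ be smooth and stationary, and let $z$ denote the spatial point. We assume that, for large $r=|z|$,
\begin{equation}\label{Asym}
g=-\Big(1-\frac{2M}r\Big)\dd t^2+\Big(1+\frac{2M}r\Big)\dd z^2+O(r^{-2}),
\end{equation}
with $M>0$ and with each derivative of the remainder gaining a factor $1/r$. This covers the Kerr metric and isolated rotating stars. We call $A$ \emph{admissible} if $\sigma$ is smooth and stationary, and if $\sigma$ and each of its derivatives are $O(e^{-cr})$. This is the falloff of a field that is massive in the ambient medium, in units where $A\to1$. We fix an energy $E>m$.

A \emph{state} is a triple $Q=(z,u,S)$. If the path starting from $Q$ escapes to infinity, let $\mathcal P(Q)=(1+h_\infty)/2$, where $h_\infty$ is the final helicity. Escaping states with energy above $m$ form an open set, on which $\mathcal P$ is smooth (Appendix\,\ref{app:Far}). We define the \emph{response vector} $W(Q)$ by the change of $\mathcal P$ under a kick:
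\begin{equation}\label{Response}
\delta\mathcal P=W^\mu k_\mu .
\end{equation}

Consider two theories with the same $g$ and with admissible factors $A_1$ and $A_2$. Let $Q(\tau)$ be a path of theory 1 that arrives from infinity left-handed and returns to infinity, with flip probability $P_1$. The probability $P_2$ for the same incoming neutrino in theory 2 is the limit of $\mathcal P_2(Q(\tau))$ as $\tau\to-\infty$. In this limit the two neutrinos have the same asymptotic velocity, spin and angular momentum, so this is the usual comparison at fixed impact parameter.

The function $\mathcal P_2$ is constant along the paths of theory 2. By Eq.\,(\ref{Motion}), the two evolutions differ only by the kick $-\nabla f\,\dd\tau$, where
\begin{equation}
f=\ln(A_1/A_2).
\end{equation}
Hence $\dd\mathcal P_2(Q(\tau))/\dd\tau=-W^j\partial_jf$, where $W$ is the response vector of theory 2 and $j$ is a spatial index. As $\tau\to+\infty$, $\mathcal P_2(Q(\tau))$ tends to $P_1$, because little precession remains in either theory. Whenever all the states $Q(\tau)$ escape in theory 2, we obtain
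\begin{equation}\label{Identity}
P_1-P_2=-\int_{-\infty}^{\infty}W^j(Q(\tau))\,\partial_jf\,\dd\tau .
\end{equation}
This identity is exact. It is the counterpart for spin of the one in Ref.\,\cite{SU}.

We also need the behavior of distant paths. Consider paths of theory 1 that are nearly tangent to the sphere $r=\rho$, with $\rho$ large. Appendix\,\ref{app:Far} establishes three facts.

(a) Every state on such a path escapes in both theories. Along the path, $r\geq c(\rho+|\tau|)$ and $|W|\le Cr^J$, with a fixed exponent $J$.

(b) In the variables $z/\rho$ and $\tau/\rho$, the paths tend to straight lines as $\rho\to\infty$, and $\rho W$ has a limit. Both converge with all derivatives on bounded sets.

(c) At the turning point, the radial component of $W$ obeys
\begin{equation}\label{FarW}
\rho\,W_{\hat r}\longrightarrow-\frac{M}{\gamma v^3}\neq0 .
\end{equation}

The last fact has a simple meaning. Gravity has already tilted the spin, so a small additional tilt changes the probability at first order.

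\section{Recovering the scalar field}\label{sec:Unique}

Let $x$ be a smooth function of position without critical points on a region $\mathcal R=\{x>x_0\}$. We assume that $x=\ln r$ for large $r$, and that the slabs $x_1\le x\le x_2$ are compact for $x_1>x_0$. We also assume $g_{tt}<0$ and $E>mA_2\sqrt{-g_{tt}}$ in $\mathcal R$, so that a path of energy $E$ leaves each point in each direction. We call the level sets of $x$ \emph{leaves}.

We impose two conditions on theory 2 alone. Whenever one of its paths of energy $E$ is tangent to a leaf, we require at that point
\begin{equation}\label{Conditions}
\text{(i)}\ \ \ddot x>0,\qquad\text{(ii)}\ \ W^j\partial_jx\neq0 ,
\end{equation}
the neutrino being left-handed in the far past. Condition (i) is the convex foliation condition of Ref.\,\cite{UV}. It implies that $\dot x$ cannot vanish twice. It also implies that a tangent path reaches infinity in both directions, since otherwise its limit set would contain a path lying in a leaf. Condition (ii) says that an outward kick at the turning point changes the flip probability.

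\medskip
\noindent\textbf{Theorem.} \textit{Let $A_1$ and $A_2$ be admissible, and let theory 2 satisfy (i) and (ii) in $\mathcal R$. Suppose that $P_1=P_2$ for every incoming neutrino of energy $E$ that escapes in both theories and whose path in theory 1 stays in $\mathcal R$. Then $A_1=A_2$ in $\mathcal R$.}
\medskip

The proof rests on a local estimate, which we state first and prove in Appendix\,\ref{app:Est}. Let $z=(\Phi,y)$ be coordinates near the origin of $\mathbb R\times\mathbb R^2$. Take a smooth family of curves $z(\tau)$ labeled by their initial point $z$ and initial velocity $(\lambda,\omega)$, with $|\omega|=1$. Let $W^j(z,\lambda,\omega,\tau)$ be smooth real weights. Assume that, at $\tau=\lambda=0$,
\begin{equation}\label{LocalHyp}
a(z,\omega)\equiv\tfrac12\ddot\Phi>0,\qquad W^\Phi\neq0 .
\end{equation}
Put $IF=\int_{-\tau_0}^{\tau_0}W^j\partial_jF\,\dd\tau$. Take $\tau_0$ small, and then $\delta$ small enough. For $|z|,|\lambda|\le\delta$ and $|\tau|\le\tau_0$, we have
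\begin{equation}\label{Dip}
\Phi(z(\tau))\geq\Phi(z)-\lambda^2/2a .
\end{equation}
Moreover, for all large $\kappa$ and all real smooth $F$ supported in $|z|<\delta$, the function $\Psi=e^{\kappa\Phi}F$ obeys
\begin{equation}\label{Carleman}
\|\Psi\|_{H^{-1/2}}^2\le\kappa^C\|\Psi\|_{L^1}\sup e^{\kappa(\Phi(z)-\lambda^2/2a)}|IF| .
\end{equation}
The supremum runs over $|z|,|\lambda|\le\delta$ and all $\omega$. The constants are uniform over families that converge with all derivatives to one satisfying Eq.\,(\ref{LocalHyp}).

Now suppose that $f$ does not vanish identically in $\mathcal R$. Choose $x_1>x_0$ such that $f\ne0$ somewhere in $x>x_1$. All paths used below stay in $x>x_1$, so we may cut $f$ off smoothly between $x_0$ and $x_1$. We derive a contradiction in three steps.

\emph{Choice of the weight.} Define
\begin{align}
\mathcal N_0(\kappa)&=\sup e^{\kappa x}|f|,\nonumber\\
\mathcal N_1(\kappa)&=\sup e^{(\kappa+J+3)x}\big(|f|+|\partial f|\big).
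\end{align}
We claim that there is a sequence $\kappa_n\to\infty$ along which
\begin{equation}\label{Good}
\mathcal N_1\le e^{o(\kappa)}\mathcal N_0 .
\end{equation}
The function $G(\kappa)=\kappa^{-1}\ln(\mathcal N_0/\sup|f|)$ is nondecreasing. The exponential decay of $f$ gives $G\le\ln\kappa+C$.

Fix $0<\theta<1/2$ and a small $\ell>0$. All derivatives of $f$ are bounded, so the standard interpolation inequality bounds $|f|+|\partial f|$ at a point by $C_{\theta,\ell}\sup|f|^{1-\theta}$, with the supremum over a ball of radius $\ell$. Across that ball, $x$ changes by at most $C\ell$. Therefore
\begin{equation}
\mathcal N_1(\kappa)\le C_{\theta,\ell}\,e^{C\ell\kappa}\,\mathcal N_0\Big(\frac{\kappa+J+3}{1-\theta}\Big)^{1-\theta}.
\end{equation}
For large $\kappa$, this yields
\begin{equation}
\frac1\kappa\ln\frac{\mathcal N_1}{\mathcal N_0}\le G\big((1+2\theta)\kappa\big)-G(\kappa)+C\ell+o(1).
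\end{equation}
The lower limit of $G((1+2\theta)\kappa)-G(\kappa)$ is at most $\ln(1+2\theta)$. Otherwise, iteration would violate $G\le\ln\kappa+C$. Since $\theta$ and $\ell$ are arbitrarily small, Eq.\,(\ref{Good}) follows.

\emph{Choice of the point.} Let $z_n$ maximize $e^{\kappa_nx}|f|$, and let $x_*$ be the supremum of $x$ on the support of $f$. Comparing $z_n$ with any point where $f\neq0$ shows that $x(z_n)\to x_*$. There are two cases.

If $x_*$ is finite, a subsequence of $z_n$ converges to a point of the leaf $x=x_*$. On and outside this leaf, $f$ vanishes with all its derivatives. The paths of theory 1 tangent to it are thus paths of theory 2, and they satisfy (i) and (ii). All nearby states escape. We use translates of a fixed chart, centered at $z_n$.

If $x_*$ is infinite, we set $\rho=r(z_n)$, rescale lengths by $\rho$, and rotate $z_n$ to a fixed point. We also multiply Eq.\,(\ref{Identity}) by $\rho$. By (b) and (c), the paths and the weights $\rho W$ converge to a limit that satisfies (i) and (ii).

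In both cases, we define in the chart
\begin{equation}
\Phi=x-x(z_n)-K|z-z_n|^2 ,
\end{equation}
with a fixed $K>0$ so small that Eq.\,(\ref{LocalHyp}) holds near $z_n$. The curves are the paths of theory 1 with energy $E$, with $\tau$ rescaled on each so that $|\omega|=1$.

Choose $\delta\ll\tau_0^2$. By convexity, these paths reach $x\geq x(z_n)+c\tau_0^2$ at $\tau=\pm\tau_0$, and $x$ then keeps increasing with $|\tau|$. They go to infinity within $\mathcal R$. By hypothesis, the integral (\ref{Identity}) vanishes on each of them.

\emph{The contradiction.} Put $\mathcal M_i=e^{-\kappa x(z_n)}\mathcal N_i$, with $\kappa=\kappa_n$. Let $\chi$ be a cutoff supported in the ball of radius $\delta$ about $z_n$ and equal to 1 on the ball of radius $\delta/2$. We apply Eq.\,(\ref{Carleman}) to $F=\chi f$. Since the full integral vanishes, $-IF$ is the sum of $I[(1-\chi)f]$ and the integral over $|\tau|>\tau_0$.

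Where $\chi\neq1$ we have $\Phi\le x-x(z_n)-c\delta^2$. By Eq.\,(\ref{Dip}), the first term therefore contributes at most $Ce^{-c\delta^2\kappa}\mathcal M_1$ to the supremum in Eq.\,(\ref{Carleman}).

If $x_*$ is finite, the second term vanishes for large $n$, because that part of the path lies in $x>x_*$. If $x_*$ is infinite, (a) bounds it by $C\sup r^{J+3}|\partial f|$ over that part of the path. There $x\geq x(z_n)+c\tau_0^2$, while $\Phi(z)\le\delta$ at the initial point. Its contribution is thus at most $Ce^{-c\tau_0^2\kappa}\mathcal M_1$.

Since $|\Psi|\le\mathcal M_0$, Eqs.\,(\ref{Carleman}) and (\ref{Good}) now give
\begin{equation}\label{Upper}
\|\Psi\|_{H^{-1/2}}^2\le e^{-c\kappa}\mathcal M_0^2 .
\end{equation}
On the other hand, $|\Psi(z_n)|=\mathcal M_0$ and $|\partial\Psi|\le C\kappa\mathcal M_1$. Hence $|\Psi|\geq\mathcal M_0/2$ on a ball of radius $\ell_n=c\mathcal M_0/(\kappa\mathcal M_1)=e^{-o(\kappa)}$. We test $\Psi$ against a bump function of unit height on this ball, whose $H^{1/2}$ norm is $O(\ell_n)$. This gives
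\begin{equation}
\|\Psi\|_{H^{-1/2}}\geq c\,\ell_n^2\mathcal M_0=e^{-o(\kappa)}\mathcal M_0 ,
\end{equation}
which contradicts Eq.\,(\ref{Upper}). The theorem is proved.

By (b) and (c), conditions (i) and (ii) hold for every admissible $A_2$ outside some sphere $r=r_1$. We thus obtain a statement that needs neither condition: \textit{in any stationary spacetime obeying Eq.\,(\ref{Asym}), two admissible factors with the same flip probabilities at one energy coincide outside a sphere.}

The field equation carries this conclusion inward. Outside the source, a screening field obeys $\Box\phi=V_{\rm eff}'(\phi)$, with $V_{\rm eff}'(\phi_\infty)=0$. For stationary fields, this equation is elliptic wherever $g_{tt}<0$. We use the following unique continuation theorem \cite{Aronszajn}. If $\mathcal L$ is a second-order elliptic operator with smooth real coefficients and $|\mathcal L\psi|\le C(|\psi|+|\partial\psi|)$ locally, then $\psi$ vanishes on a connected domain as soon as it vanishes on an open subset.

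Take $A_2=1$. If the probabilities agree, then $A(\phi)=A(\phi_\infty)$ for $r>r_1$. The chameleon and symmetron coupling functions have discrete level sets, so $\phi=\phi_\infty$ there. Unique continuation extends this to the connected exterior region where $g_{tt}<0$. In other words, \textit{every admissible chameleon or symmetron field that is not constant in that region changes the flip probability, at every energy.} The same argument applies to two solutions with a common $\phi_\infty$ and $A'(\phi_\infty)\neq0$. If their probabilities agree, they coincide in that region.

\section{Neutrinos deflected by a spherical source}\label{sec:Sph}

When $g$ and $A_2$ are static and spherically symmetric, conditions (i) and (ii) become explicit. The factor $A_1$ remains arbitrary. In this section $r$ is the areal radius, the leaves are the spheres, and a prime denotes the derivative with respect to the radial optical distance. For theory 2 we set
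\begin{equation}
R=r/N,\qquad \Lambda=pR .
\end{equation}
If $\vartheta$ is the angle between the path and the sphere it crosses, the conserved angular momentum is $L=\Lambda\cos\vartheta$. Thus $\dd\vartheta/\dd s=(\Lambda'/\Lambda)\cos\vartheta$, and condition (i) reads $\Lambda'>0$.

By Eq.\,(\ref{Omega}), the spin turns about the normal to the orbital plane at the rate $w'\cos\vartheta$. The total angle $\alpha$ and the flip probability are therefore
\begin{equation}\label{Alpha}
\alpha(L)=\int_L^\infty\frac{\dd w}{\dd\Lambda}\,\frac{2L\,\dd\Lambda}{\sqrt{\Lambda^2-L^2}},\qquad P=\sin^2\frac\alpha2 .
\end{equation}

Now apply an outward kick of size $\varepsilon$ at the turning point. It changes $\vartheta$ by $\delta\vartheta=\varepsilon\mu/p$. By Eq.\,(\ref{Omega}), it changes $\alpha$ at once by $-(E/\mu)\delta\vartheta$.

To first order, the kick leaves $E$ and $L$ unchanged. The new radius and angle $\vartheta$ are those that the unperturbed path reaches after the length $(\Lambda/\Lambda')\delta\vartheta$. The precession still to come is thus reduced by $w'(\Lambda/\Lambda')\delta\vartheta$. Adding the two changes and using $w'=-Ep'/(\mu p)$, we find $\delta\alpha=-\varepsilon ER'/\Lambda'$. Hence
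\begin{equation}\label{SphW}
W_{\hat r}=-\frac{E}{2}\,\frac{R'}{\Lambda'}\,\sin\alpha ,
\end{equation}
which reproduces Eq.\,(\ref{FarW}) at large distance. The theorem therefore applies in any exterior region where $\Lambda'>0$, $R'>0$ and $\sin\alpha\neq0$.

Near a black hole, $\sin\alpha$ may vanish on some leaves. Zeros of finite order do not obstruct the proof, as we now show. Condition (ii) was used only on the leaf $x=x_*$. Suppose that $\sin\alpha$ has a zero of finite order at the corresponding value $L_*$. Let $W_0(z,\lambda,\omega,\tau)$ be the weight computed along the path of theory 2 with the same labels, and let $L(z,\lambda,\omega)$ be the angular momentum of that path.

At infinity, $\bm\zeta=-\cos\alpha\,\mathbf n+\sin\alpha\,\mathbf e$, where $\mathbf e$ is a unit vector normal to $\mathbf n$ in the orbital plane. Since $\bm\zeta$ and $\mathbf n$ are unit vectors, any variation gives
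\begin{equation}
\delta(\bm\zeta\cdot\mathbf n)=\sin\alpha\,\big[\mathbf e\cdot\delta\mathbf n+(\sin\alpha\,\mathbf n+\cos\alpha\,\mathbf e)\cdot\delta\bm\zeta\big].
\end{equation}
So $W_0/\sin\alpha(L)$ is smooth. By Eq.\,(\ref{SphW}) and continuity, its radial component at tangency is $-ER'/2\Lambda'\neq0$.

Next, $W=W_0$ whenever $L\geq L_*$, because those paths never enter $x<x_*$. Also, $\dd L\neq0$ at tangency because $\Lambda'>0$. The difference $W-W_0$ thus vanishes to infinite order on the smooth hypersurface $L=L_*$. It follows that $W/\sin\alpha(L)$ is smooth and satisfies (ii) on the leaf. We divide Eq.\,(\ref{Identity}) by $\sin\alpha(L)$, extend it to $L=L_*$ by continuity, and repeat the proof unchanged.

We can now treat the case of Ref.\,\cite{HFS} in full. For the Schwarzschild metric with $A_2=1$, we have $R'>0$ for $r>3M$, and
\begin{equation}
\frac{\dd\Lambda^2}{\dd r}=\frac{2r\left[E^2r(r-3M)-m^2(r-2M)^2\right]}{(r-2M)^2}.
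\end{equation}
The bracket has a single positive root $r_c$, which lies between $3M$ and $4M$. It is the radius of the unstable circular orbit of energy $E$. In $r>r_c$, $w$ is an analytic function of $1/\Lambda$, including at infinity. Substituting $\Lambda=Ly$ in Eq.\,(\ref{Alpha}) shows that $\alpha(L)$ is analytic. It is positive and tends to zero at infinity, so all zeros of $\sin\alpha$ have finite order.

We conclude that \textit{an admissible factor $A$, spherical or not, reproduces the Schwarzschild flip probabilities of energy $E$ on all scattering paths in $r>r_c$ if and only if $A=1$ in $r>r_c$.} This region cannot be enlarged, since no Schwarzschild scattering path of that energy goes deeper.

For a spherical profile with $\Lambda'>0$, the recovery is explicit. Equation (\ref{Alpha}) is an Abel transform, like the one Firsov inverted for deflection angles \cite{Firsov}. Its inverse is
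\begin{equation}\label{Abel}
w(\Lambda)=\operatorname{artanh}\frac mE-\frac1\pi\int_\Lambda^\infty\frac{\alpha(L)\,\dd L}{\sqrt{L^2-\Lambda^2}} .
\end{equation}
Equation (\ref{Defs}) then gives the profile in parametric form:
\begin{equation}\label{Param}
\frac r{N(r)}=\frac{\Lambda\cosh w}{E},\qquad A=\frac{E\tanh w}{mN(r)} .
\end{equation}
As long as $0<\alpha<\pi$, one simply inserts $\alpha=2\arcsin\sqrt P$.

These formulas also show that condition (ii) cannot be omitted. Let $\alpha_0$ be the Schwarzschild angle and let $L_1$ be large. Take a smooth step $\chi$ that equals 0 below 1 and equals 1 above 2. Take also a small bump function $\beta$ supported in $(L_1/2,L_1)$, and set
\begin{equation}
\alpha_\pm(L)=\chi(L/L_1)\,\alpha_0(L)\pm\beta(L).
\end{equation}
For $\Lambda>L_1/4$, Eq.\,(\ref{Abel}) gives functions $w_\pm$ for which $w_\pm-w_\pm(\infty)$ and $\Lambda\,\dd w_\pm/\dd\Lambda$ are small. Equation (\ref{Param}) then defines two smooth factors $A_\pm$ on the Schwarzschild background. Both satisfy (i) and equal 1 far away. They differ, because $\alpha_+\neq\alpha_-$. Yet their flip probabilities coincide for all $L>L_1/4$, because $|\alpha_+|=|\alpha_-|$.

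\section{Summary and conclusion}\label{sec:Concl}

We have shown that the helicity flip probability at one energy determines the conformal factor of a screening model. This holds outside a sphere in every stationary, asymptotically Schwarzschild spacetime, and further in wherever conditions (i) and (ii) persist. Around a Schwarzschild black hole, every admissible nonconstant factor in the region reached by scattering paths can be distinguished from general relativity. The conclusion of Ref.\,\cite{HFS} thus holds only when the factor is constant there.

The origin of this result lies in the way the scalar field acts. A conformal rescaling preserves angles, but it does not preserve timelike geodesics. Each kick that bends the path also turns the spin relative to it. A probability by itself would lose the sign of this rotation, but the tilt produced by gravity supplies a reference against which the sign can be read.

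Our results hold for the leading-order MPD equations, with one neutrino mass and a prescribed metric. For nonspherical backgrounds such as Kerr, we have verified condition (ii) only at large distance. Closer in, our conclusions rely either on that condition or on the field equation. Finally, the theorem assumes exact data. By Eq.\,(\ref{Weak}), the weak-field probabilities carry a factor $(m/E)^2$ at high energy, and we make no claim that they can be measured at present.

\appendix

\section{Paths far from the source}\label{app:Far}

Let $q$ denote the components of $(u,S)$ in a stationary orthonormal frame equal to $(1+M/r)\partial_t$, $(1-M/r)\partial_j$ up to $O(r^{-2})$. Let $\mathbf u$ be the spatial part of $u$, and let $\mathbf L$ be the contraction of $u$ with the three generators of coordinate rotations. These generators preserve $g$ up to $O(r^{-2})$. In either theory, and for energies near $E$,
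\begin{equation}\label{FarEq}
\dot z=\mathbf u+O(r^{-1}),\quad \dot q=O(r^{-2}),\quad \dot{\mathbf L}=O(r^{-2}).
\end{equation}
The remainders are smooth in $q$ and gain a factor $1/r$ with each derivative in $z$.

Since $\ddot z=O(r^{-2})$, we have $\dd^2r^2/\dd\tau^2\geq c$ outside a large sphere. Any arc in that region obeys $r\geq c(r_{\min}+|\tau|)$, with $\tau$ measured from its closest point. Along it, $q$ and $\mathbf L$ change by $O(1/r_{\min})$. Because $|\mathbf L|\le Cr$, a path with $|\mathbf L|\geq c\rho$ at one point stays in $r\geq c\rho$ when $\rho$ is large. This applies, in both theories, to every state on a path nearly tangent to $r=\rho$.

Put $T=\rho+|\tau|$. Variations of such a path satisfy
\begin{align}
|\delta\dot z|&\le C\big(|\delta q|+T^{-2}|\delta z|\big),\nonumber\\
|\delta\dot q|&\le C\big(T^{-2}|\delta q|+T^{-3}|\delta z|\big).
\end{align}
On the incoming leg, $Y=|\delta z|+T|\delta q|$ obeys $\dot Y\le CY/T$. It therefore grows at most by a fixed power of the initial value of $T$.

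On the outgoing leg, let the subscript 0 denote initial values. The first inequality gives $|\delta z|/T\le C(|\delta z_0|/T_0+\sup|\delta q|)$. Inserting this into the second and applying Gronwall's lemma with the integrable kernel $T^{-2}$, we find that $\delta q$ converges and is bounded by $C(|\delta q_0|+|\delta z_0|/T_0)$. Together, the two legs give $|W|\le Cr^J$, which proves (a).

Higher variations obey the same linear system, with sources of order $1$ in the equation for $z$ and of order $T^{-2}$ in the equation for $q$. The same argument bounds them by induction. Thus $q(\pm\infty)$ depends smoothly on the state, and so does $\mathcal P$.

Now set $z=\rho\bar z$ and $\tau=\rho\bar\tau$. Equations (\ref{FarEq}) become
\begin{align}
\dd\bar z/\dd\bar\tau&=\mathbf u+O(\rho^{-1}\bar r^{-1}),\nonumber\\
\dd q/\dd\bar\tau&=\rho^{-1}\mathcal F(\bar z,q)+O(\rho^{-2}\bar r^{-3}),
\end{align}
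where $\mathcal F=O(\bar r^{-2})$ is the linearized Schwarzschild term. The preceding bounds are uniform in these variables. By dominated convergence, $\rho[q(\pm\infty)-q]$ tends, with all derivatives, to the integral of $\mathcal F$ along a straight half-line.

For a neutrino that was left-handed in the far past, the two half-lines combine. Equation (\ref{Weak}) then gives
\begin{equation}
\rho\,\mathbf d_\infty\longrightarrow-\frac{2M}{\gamma v^2}\,\frac{\bar{\mathbf b}}{\bar b^2},
\end{equation}
where $\bar{\mathbf b}$ is the rescaled impact vector. The variation of $\mathbf d_\infty$ under a kick tends to its flat-space value. For a transverse kick $\mathbf k$, we have $\delta\mathbf n=\mathbf k/\gamma v$, and Eq.\,(\ref{Omega}) gives $\delta\mathbf d=\gamma\,\delta\mathbf n=\mathbf k/v$. Since $\delta\mathcal P=\tfrac12\mathbf d_\infty\cdot\delta\mathbf d_\infty$, (b) and (c) follow.

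\section{The weighted estimate}\label{app:Est}

We prove Eqs.\,(\ref{Dip}) and (\ref{Carleman}). The scaling and the Gaussian integral below follow Refs.\,\cite{UV,Vasy}. The additional step is to keep track of the real part of the symbol. We may assume $W^\Phi>0$, because the circle of directions $\omega$ is connected.

Take a cutoff $\chi(\lambda)\geq0$ supported in $|\lambda|<\delta$ and equal to 1 near zero, and define
\begin{equation}\label{Back}
\mathcal B\Psi(z)=\int\chi(\lambda)\,e^{\kappa(\Phi(z)-\lambda^2/2a)}\,IF\,\dd\lambda\,\dd\omega .
\end{equation}
For $|z|\le\delta\ll\tau_0$, the support of $F$ allows us to insert a smooth cutoff in $\tau$ at no cost.

We pass to chord variables by writing $z(\tau)=z+s(\nu,\omega')$, where $|\omega'|=1$ and $s$ has the sign of $\tau$. At $\tau=0$, we have $(s,\nu,\omega')=(0,\lambda,\omega)$ and $\partial s/\partial\tau=1$. The change of variables is therefore a diffeomorphism for small $\tau_0$, with unit Jacobian at $\tau=0$. Taylor expansion gives $\lambda=\nu-as+O(s^2+\nu^2)$, so that
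\begin{align}
\mathcal Q&\equiv\frac{\lambda^2}{2a}+\Phi(z(\tau))-\Phi(z)=\frac{\lambda^2}{2a}+s\nu\nonumber\\
&=\frac{\nu^2}{2a}+\frac{as^2}2+O(|s|^3+|\nu|^3).
\end{align}
Hence $\mathcal Q\geq c(s^2+\nu^2)$, which proves Eq.\,(\ref{Dip}). From now on we write $\omega$ for $\omega'$.

The integrand of Eq.\,(\ref{Back}) is $e^{-\kappa\mathcal Q}\,\mathsf w^j(\partial_j-\kappa\delta_j^\Phi)\Psi$, evaluated at $z+s(\nu,\omega)$. Here $\mathsf w^j$ is real, smooth and compactly supported, and it equals $W^j$ at $s=\nu=0$. Put $\epsilon=\kappa^{-1/2}$ and rescale:
\begin{equation}
\Phi=\epsilon^2Z_1,\quad y=\epsilon Z',\quad s=\epsilon\hat s,\quad \nu=\epsilon\hat\nu .
\end{equation}
In the variables $Z$, the operator $\mathcal B$ is $\Op(\mathsf p)$, the pseudodifferential operator with symbol
\begin{align}
\mathsf p&=(i\xi_1-1)\,b^\Phi+i\epsilon\,\xi'\cdot b^y,\nonumber\\
b^j&=\int k^j\,e^{i\hat s(\hat\nu\xi_1+\omega\cdot\xi')}\,\dd\hat s\,\dd\hat\nu\,\dd\omega ,
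\end{align}
where $k^j=\mathsf w^je^{-\mathcal Q/\epsilon^2}$. The amplitudes $k^j$ are real. They are smooth functions of $z$, $\omega$ and $\epsilon\geq0$, with values in the Schwartz functions of $(\hat s,\hat\nu)$. Only points with $|z|\le\delta$ will matter. We therefore extend the symbols to all $z$ by composing with a smooth map into $|z|<2\delta$ that is the identity on $|z|\le\delta$ and is constant far away.

Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Let $\mathsf S^l$ be the class of symbols whose derivatives of order $n$ in $\xi$, and of any order in $Z$, are $O(\langle\xi\rangle^{l-n})$ uniformly in $\epsilon$. For any real Schwartz amplitude $k$, the corresponding $b$ satisfies
\begin{equation}\label{Symbol}
b\in\mathsf S^{-1},\qquad \operatorname{Im}b\in\mathsf S^{-2}.
\end{equation}
This is a standard property of ray transforms (see Ref.\,\cite{FSU}), and it can be checked directly as follows.

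Set $\mathbf e=(\hat\nu,\omega)/\langle\hat\nu\rangle\in S^2$ and $t=\hat s\langle\hat\nu\rangle$. In these variables the amplitude, including the Jacobian, is a real function $k'(t,\mathbf e)$ that is Schwartz in $t$ and smooth on the sphere. With $\hat k'$ its Fourier transform in $t$, we have $b=\int\hat k'(\mathbf e\cdot\xi,\mathbf e)\,\dd\mathbf e$.

Directions with $|\mathbf e\cdot\xi|\geq|\xi|/2$, separated by a smooth cutoff, contribute a rapidly decreasing term. For the others, we use $\mathbf e\cdot\xi$ and the azimuth about $\xi$ as coordinates. The integral becomes $|\xi|^{-1}$ times a smooth function of $\xi/|\xi|$ and of $1/|\xi|\geq0$. At $1/|\xi|=0$, this function is $2\pi$ times the integral of $k'(0,\mathbf e)$ over the great circle normal to $\xi$, which is real. This proves Eq.\,(\ref{Symbol}).

At $\epsilon=0$, $k^\Phi=W^\Phi\exp(-\hat\nu^2/2a-a\hat s^2/2)$. The two Gaussian integrals give
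\begin{equation}
b_0\equiv b^\Phi\big|_{\epsilon=0}=\frac{2\pi}{\langle\xi_1\rangle}\int W^\Phi\exp\Big[-\frac{(\omega\cdot\xi')^2}{2a\langle\xi_1\rangle^2}\Big]\dd\omega .
\end{equation}
The directions with $|\omega\cdot\xi'|\le\langle\xi_1\rangle$ fill arcs of length at least $c\min(1,\langle\xi_1\rangle/|\xi'|)$. Therefore $b_0\geq c\langle\xi\rangle^{-1}$.

Applying Eq.\,(\ref{Symbol}) to $(k^\Phi-k^\Phi|_{\epsilon=0})/\epsilon$, we find $b^\Phi-b_0\in\epsilon\mathsf S^{-1}$ and $\operatorname{Im}b^\Phi\in\epsilon\mathsf S^{-2}$. Consequently,
\begin{align}\label{RealPart}
-\operatorname{Re}\mathsf p&=\operatorname{Re}b^\Phi+\xi_1\operatorname{Im}b^\Phi+\epsilon\,\xi'\cdot\operatorname{Im}b^y\nonumber\\
&\in b_0+\epsilon\,\mathsf S^{-1}.
\end{align}
The symbol $\mathsf p$ has order zero and need not be elliptic. But its real part has order $-1$ and a definite sign, and this suffices.

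We use the following facts of the symbol calculus \cite{Hormander}. An operator with symbol in $\mathsf S^l$ maps $H^n$ boundedly to $H^{n-l}$. The symbols of an adjoint and of a product are the complex conjugate and the product of the symbols, up to remainders one order lower. Each remainder is controlled by derivatives in $Z$ of the symbols involved. Here every such derivative carries a factor $\epsilon$.

With $b_0^{1/2}\in\mathsf S^{-1/2}$ and $\mathcal A=\Op(b_0^{1/2})$, Eq.\,(\ref{RealPart}) thus gives
\begin{align}
-\tfrac12(\mathcal B+\mathcal B^*)&\in\mathcal A^*\mathcal A+\epsilon\Op(\mathsf S^{-1}),\nonumber\\
\Op(b_0^{-1/2})\,\mathcal A&\in1+\epsilon\Op(\mathsf S^{-1}).
\end{align}
For small $\epsilon$, the second relation implies $\|\mathcal A\Psi\|_{L^2}\geq c\|\Psi\|_{H^{-1/2}}$. The first then implies
\begin{equation}
-\langle\Psi,\mathcal B\Psi\rangle\geq(c-C\epsilon)\,\|\Psi\|_{H^{-1/2}}^2 .
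\end{equation}
The left-hand side is at most $\|\Psi\|_{L^1}\sup_{|z|\le\delta}|\mathcal B\Psi|$. Returning from $Z$ to $z$ changes the norms only by powers of $\kappa$, and Eq.\,(\ref{Back}) then yields Eq.\,(\ref{Carleman}). The constants depend only on lower bounds for $a$ and $W^\Phi$ and on finitely many derivatives of the curves and weights. This gives the uniformity used in Sec.\,\ref{sec:Unique}.

\begin{thebibliography}{99}

\bibitem{Papini} Y.\,Q. Cai and G. Papini, ``Neutrino helicity flip from gravity-spin coupling,'' Phys. Rev. Lett. \textbf{66}, 1259 (1991).

\bibitem{Dolan} S. Dolan, C. Doran and A. Lasenby, ``Fermion scattering by a Schwarzschild black hole,'' Phys. Rev. D \textbf{74}, 064005 (2006).

\bibitem{Dvornikov} M. Dvornikov, ``Spin effects in neutrino gravitational scattering,'' Phys. Rev. D \textbf{101}, 056018 (2020).

\bibitem{Baym} G. Baym and J.-C. Peng, ``Evolution of primordial neutrino helicities in cosmic gravitational inhomogeneities,'' arXiv:2103.11209.

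\bibitem{Saadati} R. Saadati, F. Hammad, S. Novoa-Cattivelli, M. Simard and N. Fleury, ``Spin precession and neutrino helicity flip in various spacetimes,'' arXiv:2502.15593.

\bibitem{Chameleon} J. Khoury and A. Weltman, ``Chameleon fields: Awaiting surprises for tests of gravity in space,'' Phys. Rev. Lett. \textbf{93}, 171104 (2004).

\bibitem{Symmetron} K. Hinterbichler and J. Khoury, ``Symmetron fields: Screening long-range forces through local symmetry restoration,'' Phys. Rev. Lett. \textbf{104}, 231301 (2010).

\bibitem{ML} L. Mastrototaro and G. Lambiase, ``Neutrino spin oscillations in conformally gravity coupling models and quintessence surrounding a black hole,'' Phys. Rev. D \textbf{104}, 024021 (2021).

\bibitem{HFS} F. Hammad, N. Fleury and P. Sadeghi, ``Neutrino spin oscillation in screening models revisited,'' arXiv:2312.11741.

\bibitem{HSSL} F. Hammad, M. Simard, R. Saadati and A. Landry, ``Curved-spacetime dynamics of spin-$\frac12$ particles in superposed states from a WKB approximation of the Dirac equation,'' arXiv:2407.07139.

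\bibitem{Brax} P. Brax, A.-C. Davis and B. Elder, ``Muon $g-2$ and screened modified gravity,'' arXiv:2111.01188.

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, ``Boundary rigidity with partial data,'' J. Amer. Math. Soc. \textbf{29}, 299 (2016).

\bibitem{Zhou} H. Zhou, ``Lens rigidity with partial data in the presence of a magnetic field,'' arXiv:1605.06257.

\bibitem{Desai} N.\,M. Desai, W.\,R.\,B. Lionheart, M. Sales, M. Strobl and S. Schmidt, ``Polarimetric neutron tomography of magnetic fields: Uniqueness of solution and reconstruction,'' arXiv:1903.10884.

\bibitem{PSUZ} G.\,P. Paternain, M. Salo, G. Uhlmann and H. Zhou, ``The geodesic X-ray transform with matrix weights,'' Amer. J. Math. \textbf{141}, 1707 (2019).

\bibitem{SU} P. Stefanov and G. Uhlmann, ``Rigidity for metrics with the same lengths of geodesics,'' Math. Res. Lett. \textbf{5}, 83 (1998).

\bibitem{UV} G. Uhlmann and A. Vasy, with an appendix by H. Zhou, ``The inverse problem for the local geodesic ray transform,'' Invent. Math. \textbf{205}, 83 (2016).

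\bibitem{Vasy} A. Vasy, ``A semiclassical approach to geometric X-ray transforms in the presence of convexity,'' arXiv:2012.14307.

\bibitem{Rudiger} R. R\"udiger, ``The Dirac equation and spinning particles in general relativity,'' Proc. R. Soc. Lond. A \textbf{377}, 417 (1981).

\bibitem{Audretsch} J. Audretsch, ``Trajectories and spin motion of massive spin-1/2 particles in gravitational fields,'' J. Phys. A \textbf{14}, 411 (1981).

\bibitem{Aronszajn} N. Aronszajn, ``A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order,'' J. Math. Pures Appl. \textbf{36}, 235 (1957).

\bibitem{Firsov} O.\,B. Firsov, Zh. Eksp. Teor. Fiz. \textbf{24}, 279 (1953).

\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, ``The X-ray transform for a generic family of curves and weights,'' J. Geom. Anal. \textbf{18}, 89 (2008).

\bibitem{Hormander} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators III} (Springer, Berlin, 1985), Sec.\,18.1.

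\end{thebibliography}
\end{document}
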